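# Bounding Spatiotemporal Chaos in Rayleigh-Bénard Convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the fractal dimension of three-dimensional Rayleigh-Bénard convection in a cylinder with no-slip, perfectly conducting walls. At infinite Prandtl number the dimension of the global attractor is extensive for every reduced Rayleigh number $\epsilon>0$. Its density has the exact order $\epsilon^{1/2}$ near onset, and lies between the orders $\epsilon^{3/4}$ and $\epsilon^{7/8+\eta}$ at strong driving, for any $\eta>0$. At finite Prandtl number the dimension is bounded by a thermal term that is sublinear in the Rayleigh number, plus an inertial term that involves only the velocity gradient. The onset bound also holds at every Prandtl number under a weak restriction on the speed. Finally, we show that the Lyapunov vectors of an extensively chaotic state are collectively bulk dominated.

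## I. INTRODUCTION

A fluid driven far from equilibrium in a large container can be disordered in both space and time [1]. The number of degrees of freedom involved is usually measured by the fractal (Kaplan-Yorke) dimension $D_\lambda$. Following Ruelle [2], it is expected to be extensive, that is, proportional to the volume. For Rayleigh-Bénard convection the problem is to find how $D_\lambda$ depends on the aspect ratio $\Gamma$, the Prandtl number $\sigma$, and the Rayleigh number $R=R_c(1+\epsilon)$.

Egolf *et al.* [3] observed extensivity numerically in periodic layers, and Paul *et al.* [4] observed it in cylinders. Karimi and Paul [5] varied the other two parameters. For $\Gamma=10$, $\sigma=1$ and $2.51\le\epsilon\le4.27$ they obtained the fit $D_\lambda=0.095\epsilon^4+19.4$. They left open whether this growth continues and what happens at smaller $\epsilon$. They also found that $D_\lambda$ falls with $\sigma$, and that the leading Lyapunov vector moves from the sidewall into the bulk as $\Gamma$ grows. Later computations, such as that of Levanger *et al.* [6], likewise concern particular parameter values.

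The rigorous theory rests on the volume estimates of Ruelle [2], Lieb [7], and Constantin, Foias and Temam [8,9]. Foias, Manley and Temam [10] applied them to convection. Their two-dimensional bound is linear in $R$ and deteriorates as $\sigma\to\infty$, and their three-dimensional estimates are conditional. Wang [11] constructed the three-dimensional attractor at large $\sigma$. We know of no earlier three-dimensional bound that is sublinear in $R$, or that has the correct order at onset.

Here we prove both for the cell studied by Karimi and Paul. At $\sigma=\infty$, with no assumption on the flow, the global attractor $\mathcal A$ of a sufficiently wide cylinder satisfies

$$
c\,\Gamma^2(\epsilon^{1/2}+\epsilon^{3/4})\le\dim_H\mathcal A\le\dim_F\mathcal A\le C_\eta\Gamma^2(\epsilon^{1/2}+\epsilon^{7/8+\eta}). \tag{1}
$$

Here $\dim_H$ and $\dim_F$ are the Hausdorff and box-counting dimensions. The upper bound follows from two estimates that are valid at every Prandtl number.

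Section II gives the equations and the analytical tools. Section III treats the Lyapunov exponents, the Lyapunov vectors, and the dependence of the dimension on the parameters. Section IV states what remains open.

## II. APPROACH

### A. Rayleigh-Bénard Convection

The fluid fills $\Omega=\{r<\Gamma,\ 0<z<1\}$, where $\Gamma\ge1$ and the volume is $V=\pi\Gamma^2$. It obeys

$$
\begin{aligned}
\sigma^{-1}(\partial_t+u\cdot\nabla)u&=-\nabla q+\Delta u+RT\hat z,\qquad \nabla\cdot u=0,\\
(\partial_t+u\cdot\nabla)T&=\Delta T,
\end{aligned} \tag{2}
$$

with $u=0$ and $T=1-z$ on every wall. We take $R>R_c\approx1707.76$ and $0<\sigma\le\infty$, and we write $w=u_z$ and $\theta=T-(1-z)$.

A *trajectory* is a strong solution on $t\ge0$ with $u$ bounded in $H^1$ and $0\le T\le1$. The last condition is preserved by the maximum principle. The $L^2$ norm is $\|\cdot\|$, and

$$
\langle f\rangle=\limsup_{t\to\infty}\frac1{tV}\int_0^t\!\!\int_\Omega f .
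$$

Positive constants $c,C$ are independent of $\Gamma$, $R$, $\sigma$ and the trajectory, unless we say otherwise. Testing (2) with $u$ and $\theta$ gives the usual identities for the volume-averaged Nusselt number $N$:

$$
N=1+\langle wT\rangle=\langle|\nabla T|^2\rangle,\qquad \langle|\nabla u|^2\rangle=R\langle w\theta\rangle=R(N-1). \tag{3}
$$

Let $\mathbb P$ be the Leray projector and $A=-\mathbb P\Delta$ the Stokes operator. The Poincaré inequality $\pi\|f\|\le\|\nabla f\|$ holds for functions that vanish on the plates.

We use the classical local estimate [12] for no-slip solutions of $-\Delta b+\nabla q=f$, $\nabla\cdot b=0$. Let $B$ be a ball of radius $s\le1$ centered in $\Omega$, such that $4B$ meets at most one of the three faces of the cell. Then, for $2\le p<\infty$,

$$
\|\nabla^2b\|_{L^p(B\cap\Omega)}\le C_p\big(\|f\|_{L^p(2B\cap\Omega)}+s^{3/p-5/2}\|\nabla b\|_{L^2(2B\cap\Omega)}\big). \tag{4}
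$$

The constant is uniform because the walls have curvature at most one. Extensivity also requires a global estimate that is uniform in $\Gamma$.

**Lemma 1.** *For $b\in D(A)$,*

$$
\|b\|_{H^2}\le C\|Ab\|,\qquad \|b\|_\infty^2\le C\|\nabla b\|\,\|Ab\|. \tag{5}
$$

*Proof.* Put $f=Ab=-\Delta b+\nabla q$. Then $\|b\|_{H^1}+\|\nabla q\|_{H^{-1}}\le C\|f\|$. Summing the squares of (4) with $p=2$ bounds $\nabla^2b$ on $r<\Gamma-1/8$.

Let $\partial_\varphi$ be the generator of rotations about the axis. It commutes with the Stokes problem, and $\|\Gamma^{-1}\partial_\varphi f\|_{H^{-1}}\le C\|f\|$. Difference quotients therefore give $\|\Gamma^{-1}\partial_\varphi b\|_{H^1}\le C\|f\|$.

Consequently both $q'=\Gamma^{-1}\partial_\varphi q$ and $\nabla q'$ are bounded by $C\|f\|$ in $H^{-1}$. Nečas' inequality $\|q'\|\le C(\|q'\|_{H^{-1}}+\|\nabla q'\|_{H^{-1}})$ then bounds $q'$ in $L^2$. Its constant is uniform in $\Gamma$, by a partition of unity.

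Now write the equations in cylindrical components on the rectangle $(\Gamma-\frac12,\Gamma)\times(0,1)$ at fixed $\varphi$. Move the azimuthal derivatives and curvature terms to the right side. They have just been bounded, since $r\ge\Gamma/2$. What remains is a Poisson equation for $b_\varphi$ and a planar Stokes system for $(b_r,b_z)$ with divergence $-(b_r+\partial_\varphi b_\varphi)/r$.

Subtract from $q$ its mean over the rectangle, so that the planar Nečas inequality bounds it in $L^2$. Multiply the unknowns by a cutoff that vanishes near the inner side and equals one for $r>\Gamma-1/4$. The resulting systems have forcing in $L^2$ and divergence in $H^1_0$. On a convex polygon these data bound the solution in $H^2$ [13]. Squaring and integrating with the measure $\Gamma\,d\varphi$ proves the first inequality.

The second is Agmon's inequality, applied after a Stein extension to $\mathbb R^3$, whose norms are uniform in $\Gamma$. ∎

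### B. Bounding the Lyapunov Exponents

The tangent space equations, with homogeneous boundary conditions, are

$$
\begin{aligned}
\sigma^{-1}\big[\partial_t\delta u+\mathbb P(u\cdot\nabla\delta u+\delta u\cdot\nabla u)\big]&=-A\,\delta u+R\,\mathbb P(\phi\hat z),\\
\partial_t\phi+u\cdot\nabla\phi+\delta u\cdot\nabla T&=\Delta\phi ,
\end{aligned} \tag{6}
$$

where $\phi=\delta T$. At $\sigma=\infty$ the first equation determines $\delta u$ from $\phi$.

Let $S_n$ be the upper exponential growth rate of the largest factor by which (6) expands $n$-dimensional volumes, with $S_0=0$. When the Lyapunov exponents exist, $S_n=\lambda_1+\dots+\lambda_n$. If $m$ is the largest integer with $S_m\ge0$, then

$$
D_\lambda=m+\frac{S_m}{S_m-S_{m+1}}.
$$

Hence, if $S_n$ lies below a decreasing concave function of $n$, the zero of that function bounds $D_\lambda$.

Choose a Hilbert norm on perturbations $\xi$, and let $g(\xi)$ be half the time derivative of the squared norm under (6). By Liouville's formula [9], the logarithm of an evolving $n$-volume grows at the rate

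$$
\operatorname{Tr}_n=\sum_{j=1}^n g(\xi_j),
$$

where the $\xi_j$ are an orthonormal basis of the evolving subspace. We may use an $H^1\times L^2$ norm. Indeed, (6) maps $L^2$ boundedly into that space in unit time, so a bound on $S_n$ in this norm also holds in the $L^2$ norm used in [5].

Sums over $j$ will be controlled by Bessel's inequality and by an argument of Rumin [14].

**Lemma 2 (Rumin).** *Suppose that for every $E>0$ the functions $F_j$ split as $F_j^<+F_j^>$, with $\sum_j|F_j^<|^2\le CE^\alpha$ pointwise. Then*

$$
\int\Big(\sum_j|F_j|^2\Big)^{1+1/\alpha}\le C'\int_0^\infty\sum_j\|F_j^>\|^2\,dE .
$$

*Proof.* With $\rho=\sum|F_j|^2$, the triangle inequality gives $\sum|F_j^>|^2\ge(\sqrt\rho-\sqrt{CE^\alpha})_+^2$. Integrate over $E$ and over space. ∎

Suppose the $F_j$ are images of orthonormal vectors under a bounded linear map into $L^2$. Extend them to $\mathbb R^3$ and split at squared wavenumber $E$. Then $\alpha=3/2$, and we recover the Lieb-Thirring inequality

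$$
\int\Big(\sum_j|F_j|^2\Big)^{5/3}\le C\sum_j\|F_j\|_{H^1}^2, \tag{7}
$$

where $C$ depends only on the norm of the map.

## III. DISCUSSION

### A. The Lyapunov Exponents at Arbitrary Driving

The difficult term in (6) is $\delta u\cdot\nabla T$. A direct use of (7) requires $\nabla T$ in $L^{5/2}$, whereas the heat flux controls it only in $L^2$. We remove this mismatch by giving extra weight to velocity perturbations above a wavenumber $\kappa$. Families orthonormal in $H^1$ have been used for other equations; see [15].

**Theorem 1.** *For every $0<\sigma\le\infty$, every trajectory satisfies*

$$
D_\lambda\le D_*:=C\,\Gamma^2(1+\sigma^{-1})^{3/5}\Big[R^{3/4}N^{3/8}+\sigma^{-9/10}\langle|\nabla u|^{5/2}\rangle^{3/5}\Big]. \tag{8}
$$

*Proof.* Fix $\kappa>0$, put $b=\kappa^2\delta u/R$, and use the norm

$$
\|\xi\|_\kappa^2=\|\phi\|^2+\sigma^{-1}\big(\|b\|^2+\kappa^{-2}\|\nabla b\|^2\big). \tag{9}
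$$

Define $\mathcal E(b)=\|\nabla b\|^2+\kappa^{-2}\|Ab\|^2$ and $h=\hat z-R\kappa^{-4}\nabla T$. Testing the equations for $b$ and $\phi$ with $b+\kappa^{-2}Ab$ and $\phi$ gives

$$
\begin{aligned}
g(\xi)={}&-\mathcal E(b)-\|\nabla\phi\|^2+\kappa^2\!\int\phi\,h\cdot b+\int\phi\,(Ab)_z\\
&-\sigma^{-1}\!\int(u\cdot\nabla b+b\cdot\nabla u)\cdot(b+\kappa^{-2}Ab).
\end{aligned} \tag{10}
$$

For a family orthonormal in (9), put $X=\sum\mathcal E(b_j)$, $Y=\sum\|\nabla\phi_j\|^2$, and

$$
\rho_\phi=\sum\phi_j^2,\quad \rho_0=\frac1\sigma\sum|b_j|^2,\quad \rho_1=\frac1{\sigma\kappa^2}\sum|\nabla b_j|^2,\quad \rho_2=\frac{\rho_0}{\kappa^2}.
$$

The density $\rho=\rho_\phi+\rho_0+\rho_1$ has integral $n$. We claim that

$$
\int\rho_\phi^{5/3}\le CY,\qquad \int\big(\rho_0^{5/3}+\rho_1^{5/3}+\rho_2^5\big)\le CX/\sigma. \tag{11}
$$

The terms with exponent $5/3$ follow from (7) and (5). For $\rho_2$, split $F_j=b_j/(\kappa\sqrt\sigma)$ by the spectral projection onto $A^2<E$. By (5), $|F^<(x)|^2\le CE^{1/4}\|\nabla F\|^2$, so Bessel's inequality gives $\sum|F_j^<|^2\le CE^{1/4}$. Lemma 2 applies with $\alpha=1/4$, and its right side is $C\sum\|AF_j\|^2\le CX/\sigma$.

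*Thermal coupling.* Let $e_m$ be a basis of $D(A)$ that is orthonormal for $\mathcal E$. Since $|b(x)|^2\le C\kappa\,\mathcal E(b)$ by (5), we have $\sum_m|e_m(x)|^2\le C\kappa$. Expand each $b_j$ in this basis. Cauchy-Schwarz, followed by Bessel's inequality for the $\phi_j$, gives

$$
\begin{aligned}
\kappa^2\sum_j\int\phi_j\,h\cdot b_j
&\le\kappa^2X^{1/2}\Big[\sum_{m,j}\Big(\int\phi_j\,h\cdot e_m\Big)^2\Big]^{1/2}\\
&\le\kappa^2X^{1/2}\Big[\sum_m\|h\cdot e_m\|^2\Big]^{1/2}
\le\frac X4+C\kappa^5\|h\|^2 .
\end{aligned}
$$

For the next term, (11) and Young's inequality give

$$
\sum_j\int\phi_j(Ab_j)_z\le\frac X4+\kappa^2\!\int\rho_\phi\le\frac X4+\frac Y2+C\kappa^5V.
$$

*Inertia.* This step is needed only for $\sigma<\infty$. The field $u\cdot\nabla b-b\cdot\nabla u$ is solenoidal and vanishes on the walls. It is therefore orthogonal to $Ab+\Delta b$, which is a gradient. Integration by parts now yields

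$$
\int(u\cdot\nabla b+b\cdot\nabla u)\cdot Ab=\int\partial_ku_l\,\partial_lb_i\,\partial_kb_i+\int(b\cdot\nabla u)\cdot(\Delta b+2Ab).
$$

Also $\int(u\cdot\nabla b)\cdot b=0$. By (5), the sum over $j$ of the last term in (10) is thus at most

$$
\frac X8+C\!\int\Big[|\nabla u|(\rho_0+\rho_1)+\sigma^{-1}|\nabla u|^2\rho_2\Big]\le\frac X4+C\sigma^{-3/2}\!\int|\nabla u|^{5/2}.
$$

Here we used (11) and Young's inequality with the exponent pairs $(5/2,5/3)$ and $(5/4,5)$.

Adding these estimates leaves the dissipation $X/4+Y/2$. Using (11) once more,

$$
\operatorname{Tr}_n\le-\frac{c}{1+\sigma^{-1}}\int\rho^{5/3}+C\Big[\kappa^5V+\frac{R^2}{\kappa^3}\|\nabla T\|^2+\sigma^{-3/2}\!\int|\nabla u|^{5/2}\Big]. \tag{12}
$$

Hölder's inequality gives $\int\rho^{5/3}\ge n^{5/3}V^{-2/3}$. Average in time and choose $\kappa^8=R^2N$. Then

$$
\frac{S_n}V\le-\frac{c}{1+\sigma^{-1}}\Big(\frac nV\Big)^{5/3}+C\Big[R^{5/4}N^{5/8}+\sigma^{-3/2}\langle|\nabla u|^{5/2}\rangle\Big]. \tag{13}
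$$

The right side is concave in $n$, and its zero gives (8). ∎

### B. The Lyapunov Exponents Near Onset

The bound (8) does not vanish as $\epsilon\to0$. To find the true order we use the fact that only wavevectors near a circle are weakly damped. In this subsection $0<\epsilon\le1$, and constants may depend on $\sigma\in(0,\infty]$.

**Theorem 2.** *Every trajectory with $|u|\le\sigma\epsilon^{-1/6}$ satisfies*

$$
S_n\le C\epsilon^{3/2}\Gamma^2-\epsilon n,\qquad\text{and hence}\qquad D_\lambda\le C\epsilon^{1/2}\Gamma^2. \tag{14}
$$

The hypothesis is empty at $\sigma=\infty$. At finite $\sigma$ it allows speeds that diverge as $\epsilon\to0$, whereas the root-mean-square speed is $O(\epsilon^{1/2})$ by the proof of Lemma 4.

For a pair $\Phi=(v,\phi)$ that vanishes on the walls, with $v$ solenoidal, define

$$
Q_R(\Phi)=\|\nabla\Phi\|^2-2\sqrt R\int\phi\,v_z,\qquad Q=Q_{R_c}.
$$

Extend $\Phi$ by zero to the infinite layer and take the horizontal Fourier transform. At wavevector $k$, the form $2\operatorname{Re}\int_0^1\hat\phi\,\overline{\hat v_z}\,dz$ is compact relative to the gradient norm. Its nonzero eigenvalues are $\pm R_m(k)^{-1/2}$, where $R_1\le R_2\le\cdots$ are the marginal Rayleigh numbers.

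We take the following facts from the classical linear theory for rigid plates [1,16].

* $R_1$ is continuous and diverges as $|k|\to0$ and as $|k|\to\infty$. It attains its minimum $R_c$ only at $|k|=k_c\approx3.117$, where its second derivative in $|k|$ is positive. In particular $Q\ge0$.
* All higher modes, and all odd modes, have marginal Rayleigh number at least the corresponding stress-free value $108\pi^4>6R_c$.

Where $R_1<2R_c$, the first mode $\Psi_k=(v_k,\phi_k)$ is therefore simple and smooth in $k$. It is also *even*: $\phi_k$ and $v_{k,z}$ are even about $z=1/2$, and the horizontal velocity is odd. We normalize it in the gradient norm.

Choose a smooth radial cutoff $0\le\chi\le1$, supported in $\{R_1<2R_c\}$ and equal to one near $|k|=k_c$. Define the critical and stable parts of $\Phi$ by

$$
\hat\Phi^c=a(k)\Psi_k,\qquad a(k)=2\chi(k)\sqrt{R_1(k)}\int_0^1\hat\phi\,\overline{v_{k,z}}\,dz,\qquad\Phi^s=\Phi-\Phi^c .
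$$

The map $\phi\mapsto\Phi^c$ is a horizontal convolution with a smooth, rapidly decaying kernel. It is therefore bounded on $L^2$ and on $L^4$.

**Lemma 3.** $\displaystyle\int(|k|-k_c)^2|a|^2\,dk+\|\Phi^s\|_{H^1}^2\le CQ(\Phi)$.

*Proof.* Off the support of $\chi$, the ratio $R_1/R_c$ stays away from one, so $Q$ controls the gradient norm there.

On the support, let $a_\pm$ be the coefficients of $\hat\Phi$ along the orthonormal eigenvectors $(\pm v_k,\phi_k)$. The equation $(|k|^2-\partial_z^2)\phi_k=\sqrt{R_1}\,v_{k,z}$ shows that $a=\chi(a_++a_-)$. At this wavevector, $Q$ controls $(|k|-k_c)^2|a_+|^2$ and the squared gradient norm of $\hat\Phi-a_+\Psi_k$. The latter is at least $|a_-|^2$. It remains to write

$$
\hat\Phi^s=(\hat\Phi-a_+\Psi_k)+\big[(1-\chi)a_+-\chi a_-\big]\Psi_k
$$

and integrate over $k$. ∎

The next lemma limits how strongly the convection amplitude can concentrate in a small part of the cell. Let $\Phi_0=(u/\sqrt R,\theta)$ denote the flow itself.

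**Lemma 4.** *Every trajectory satisfies $\langle\theta^4+|\Phi_0^c|^4+|\Phi_0^s|^2\rangle\le C\epsilon^2$.*

*Proof.* Let $\bar Q$ be the upper time average of $Q(\Phi_0)/V$. By (3) and the Poincaré inequality, $\langle|u|^2\rangle\le C\langle\theta^2\rangle$. The energy identity says that $Q_R(\Phi_0)$ has zero time average. Hence $\bar Q\le C\epsilon\langle\theta^2\rangle$.

Test $\partial_t\theta+u\cdot\nabla\theta=\Delta\theta+w$ with $\theta^3-3z\theta^2$. The two terms $\int w\theta^3$ cancel, leaving

$$
\frac d{dt}\int\Big(\frac{\theta^4}4-z\theta^3\Big)+\frac34\|\nabla(\theta^2)\|^2=-3\int(\Delta\theta+w)\,z\theta^2. \tag{15}
$$

For $\psi\in H^1_0$, the bilinear form of $Q$ satisfies

$$
-\int(\Delta\theta+w)\psi=Q\big(\Phi_0,(0,\psi)\big)-\big(1-\sqrt{R_c/R}\big)\int w\psi .
$$

Since $Q\ge0$, Cauchy-Schwarz applies to it. The right side of (15) is therefore at most $C\big(Q(\Phi_0)^{1/2}+\epsilon\|w\|\big)\|\nabla(\theta^2)\|$. Averaging gives

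$$
\langle\theta^2\rangle^2\le\langle\theta^4\rangle\le C\langle|\nabla(\theta^2)|^2\rangle\le C\epsilon\langle\theta^2\rangle .
$$

Thus $\langle\theta^2\rangle\le C\epsilon$ and $\langle\theta^4\rangle+\bar Q\le C\epsilon^2$. Lemma 3 and the $L^4$ bound on the critical part finish the proof. ∎

*Proof of Theorem 2.* Put $v=\delta u/\sqrt R$ and $\Phi=(v,\phi)$, and use the squared norm $\sigma^{-1}\|v\|^2+\|\phi\|^2$. Let $\Theta=(u/\sigma,\sqrt R\,\theta)$. This is $\Phi_0$ with its components rescaled, and we rescale $\Phi_0^c$ and $\Phi_0^s$ in the same way to get $\Theta=\Theta^c+\Theta^s$. Integration by parts in (6) gives

$$
g=-Q_R(\Phi)+\int_\Omega\Theta\cdot(v\cdot\nabla)\Phi .
$$

The function $\Theta^c\cdot(v^c\cdot\nabla)\Phi^c$ is odd about the midplane. The last integral therefore equals

$$
\int_\Omega\Big[\Theta\cdot(v\cdot\nabla)\Phi^s+\Theta\cdot(v^s\cdot\nabla)\Phi^c+\Theta^s\cdot(v^c\cdot\nabla)\Phi^c\Big]. \tag{16}
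$$

For an orthonormal family, now put

$$
Y=\sum Q(\Phi_j),\qquad\rho_c=\sum\big(|\Phi_j^c|^2+|\nabla\Phi_j^c|^2\big),\qquad\rho_s=\sum|\Phi_j^s|^2 .
$$

The chosen norm controls $\|\Phi\|$. This remains true at $\sigma=\infty$, where $v=\sqrt R\,A^{-1}\mathbb P(\phi\hat z)$. So (7) applies to the $\Phi_j^s$.

For $\rho_c$, split the Fourier integral at $(|k|-k_c)^2=E$. The inner part of the support of $\chi$ has area at most $CE^{1/2}$. By Bessel's inequality, Lemma 2 then applies with $\alpha=1/2$. (Frank *et al.* [17] used Rumin's argument in a similar way near a Fermi surface.) Together with Lemma 3, this gives

$$
\int\big(\rho_c^3+\rho_s^{5/3}\big)\le CY. \tag{17}
$$

In the first two terms of (16), absorb $\nabla\Phi^s$ and $v^s$ by Young's inequality and Lemma 3. Both $\sum|Q_R(\Phi_j)-Q(\Phi_j)|$ and $\epsilon n$ are at most $C\epsilon\int_\Omega(\rho_c+\rho_s)$. Therefore

$$
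\begin{aligned}
\operatorname{Tr}_n+\epsilon n&\le-\frac Y2+C\int_\Omega\Big[(\epsilon+|\Theta|^2)(\rho_c+\rho_s)+|\Theta^s|\rho_c\Big]\\
&\le C\int_\Omega\Big[\epsilon^{3/2}+|\Theta|^3+|\Theta|^5+|\Theta^s|^{3/2}\Big].
\end{aligned} \tag{18}
$$

The second line uses (17) and Young's inequality with the pairs $(3/2,3)$ and $(5/2,5/3)$.

Let $M=\min(|\Theta|^4,|\Theta|^2)$. At each point one of $|\Theta^c|$ and $|\Theta^s|$ is at least $|\Theta|/2$. Hence $M\le16|\Theta^c|^4+4|\Theta^s|^2$, and Lemma 4 gives $\langle M\rangle\le C\epsilon^2$. By hypothesis $|\Theta|\le C\epsilon^{-1/6}$, so

$$
|\Theta|^3+|\Theta|^5\le2M^{3/4}+C\epsilon^{-1/2}M .
$$

By Hölder's inequality, every term in the last integrand of (18) has mean $O(\epsilon^{3/2})$. This proves (14). ∎

### C. The Spatial Distribution of the Lyapunov Vectors

Evolve $n$ tangent vectors and orthonormalize them in the norm (9), with $\kappa^8=R^2N$. Then $\rho/n$ is a probability density that describes where they are located.

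**Corollary 1.** *Suppose that the volume they span has a nonnegative lower growth rate. Then the time-averaged fraction of $\rho$ within distance $\ell$ of the sidewall is at most*

$$
C\,\frac{D_*}{n}\Big(\frac\ell\Gamma\Big)^{2/5}.
$$

*Proof.* Averaging (12) gives $\langle\rho^{5/3}\rangle\le C(D_*/V)^{5/3}$. Apply Hölder's inequality on the sidewall region, whose volume is at most $2V\ell/\Gamma$. ∎

Consider extensively chaotic states for which $D_*/\Gamma^2$ stays bounded, and take the leading $n=\lfloor D_\lambda\rfloor$ vectors. Their sidewall fraction is then $O(\Gamma^{-2/5})$. This is a collective counterpart of the transition that Karimi and Paul observed for the first vector.

### D. The Dependence of the Dimension on the Parameters

To make (8) explicit we need bounds on the flow. The methods in the next lemma are those of Doering and Constantin [18,19] and Wang [11,20]. We give the proof because we need a closed cylinder and constants independent of $\Gamma$.

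**Lemma 5.**

*(a) For every $\sigma$, $N\le CR^{1/2}$.*

*(b) There is a constant $C_0$ such that the following holds for $C_0R\Gamma\le\sigma\le\infty$. The set $\mathcal B=\{\|\nabla u\|^2\le R^2V,\ 0\le T\le1\}$ is forward invariant, every trajectory enters it, and for every $\eta>0$*

$$
\sigma^{-3/2}\langle|\nabla u|^{5/2}\rangle\le CR,\qquad N\le C_\eta R^{1/3+\eta}.
$$

*Proof.* (a) Let $d$ be the distance to the boundary. For $\delta\le1/4$ put $\Omega_\delta=\{d<\delta\}$ and $\tau=(1-z)(1-d/\delta)_+$. Then $|\Omega_\delta|\le CV\delta$. Testing the heat equation with $T-\tau$, and using $|T-\tau|\le1$, gives

$$
N\le C/\delta+2\langle|u\cdot\nabla\tau|\rangle. \tag{19}
$$

Integration along the wall normals shows that

$$
\int|u\cdot\nabla\tau|\le C\int_{\Omega_\delta}|\nabla u|\le C(V\delta)^{1/2}\|\nabla u\|.
$$

Thus $N\le C/\delta+C(\delta RN)^{1/2}$. Take $\delta=R^{-1/2}$.

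(b) *The invariant set.* Testing (2) with $Au$ and using (5) gives

$$
\frac1{2\sigma}\frac d{dt}\|\nabla u\|^2+\|Au\|^2\le RV^{1/2}\|Au\|+\frac C\sigma\|\nabla u\|\,\|Au\|^2 .
$$

If $C_0$ is large and $\|\nabla u\|^2\le4R^2V$, this implies

$$
\sigma^{-1}\frac d{dt}\|\nabla u\|^2+\|Au\|^2\le2R^2V .
$$

Since $\|Au\|\ge\pi\|\nabla u\|$, solutions starting in $\mathcal B$ stay there, and $\langle|Au|^2\rangle\le2R^2$. Every trajectory enters $\mathcal B$, because (3) gives $\langle|\nabla u|^2\rangle\le R^2/\pi^2$.

On $\mathcal B$ we have $\|\nabla u\|\le C\sigma$. Interpolation between $L^2$ and $L^6$ gives $\int|\nabla u|^{5/2}\le C\|\nabla u\|^{1/2}\|Au\|^2$. Hence $\sigma^{-3/2}\langle|\nabla u|^{5/2}\rangle\le CR^2/\sigma\le CR$.

*The inertial correction.* Write $u=u^0-A^{-1}f$, where

$$
u^0=RA^{-1}\mathbb P(T\hat z),\qquad f=\sigma^{-1}\mathbb P(\partial_tu+u\cdot\nabla u).
$$

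At $\sigma=\infty$ we have $f=0$. Otherwise (2) gives

$$
\begin{aligned}
\sigma\|f\|^2={}&\frac d{dt}\Big(R\!\int Tw-\frac12\|\nabla u\|^2\Big)\\
&+R\!\int(\nabla T-Tu)\cdot\nabla w+\int(u\cdot\nabla u)\cdot f .
\end{aligned}
$$

On $\mathcal B$, (5) gives $\sigma^{-2}\|u\cdot\nabla u\|^2\le C\|\nabla u\|\,\|Au\|$. Averaging, with $R\le\sigma$, (3) and part (a), we obtain

$$
\langle|f|^2+|\nabla u|^2\rangle\le C\big(RN+R^{3/2}N^{1/2}\big)\le CR^{3/2}N^{1/2}. \tag{20}
$$

*The Stokes part.* We claim that, for $2\le p<\infty$,

$$
\int_{\Omega_\delta}|\nabla^2u^0|\le C_pRV\delta^{1-1/p}. \tag{21}
$$

Let $d_1$ be the distance to the two rims of the cylinder, truncated at one. By (5), $\|u^0\|_{H^2}\le CRV^{1/2}$. The region $d_1\le\delta$ has volume at most $CV\delta^2$, so it contributes at most $CRV\delta$.

For dyadic $s\in[\delta/2,1/2]$, cover $\{s<d_1\le2s\}$ by at most $CV/s$ balls $B$ of radius $s/16$, whose doubles have bounded overlap. Since $|B\cap\Omega_\delta|\le Cs^2\delta$, Hölder's inequality and (4) give

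$$
\int_{B\cap\Omega_\delta}|\nabla^2u^0|\le C_p(\delta/s)^{1-1/p}\big(Rs^3+s^{1/2}\|\nabla u^0\|_{L^2(2B\cap\Omega)}\big).
$$

The planar Sobolev inequality in meridional sections gives

$$
\|\nabla u^0\|_{L^2(d_1\le3s)}\le C_ps^{1-1/(2p)}RV^{1/2}.
$$

By Cauchy-Schwarz, the sum over the balls is at most $C_pRV\delta^{1-1/p}s^{1/(2p)}$. Summing over $s$ proves (21).

*The heat flux.* By incompressibility, the normal velocity and its normal derivative both vanish at a wall. Therefore

$$
\int|u\cdot\nabla\tau|\le C\delta\int_{\Omega_\delta}\big(|\nabla u|+|\nabla^2u|\big).
$$

Equations (19)–(21) and (5) now give

$$
N\le C/\delta+C_pR\delta^{2-1/p}+C\delta^{3/2}R^{3/4}N^{1/4}.
$$

For $\delta=R^{-1/3}$ the last term is $C(RN)^{1/4}\le N/2+CR^{1/3}$. Take $p$ large. ∎

For a lower bound we follow the standard method of counting the unstable directions of a steady state [9].

**Theorem 3.** *There is a constant $C_1$ such that, for every $\sigma$ and $\Gamma\ge\max(1,C_1\epsilon^{-1/2})$, the conduction state has at least $c\Gamma^2(\epsilon^{1/2}+\epsilon^{3/4})$ positive Lyapunov exponents. In particular, the order $\epsilon^{1/2}\Gamma^2$ in Theorem 2 cannot be lowered at any Prandtl number.*

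*Proof.* The linearization is self-adjoint, with quadratic form $-Q_R$. At $\sigma=\infty$ its form is $-\min_vQ_R(v,\phi)$. In both cases it suffices, by the min-max principle, to find a subspace of the stated dimension on which $Q_R<0$.

Suppose first that $\epsilon\le1$. A marginal roll can be written as

$$
v=\big(W'(z)\nabla_hf,\,-W(z)\Delta_hf\big),\qquad\phi=Z(z)f,
$$

with $f=\cos k_cx$ and $\int WZ\,dz>0$. Keep $W$ and $Z$ fixed and vary $f$. If $f$ is periodic on a square of side $\Gamma$, the form $Q_R$ over one period is diagonal in Fourier modes. Its symbol is

$$
P(|k|^2)-2\big(\sqrt R-\sqrt{R_c}\big)|k|^2\int WZ\,dz .
$$

The polynomial $P$ is nonnegative on $(0,\infty)$ and vanishes at $k_c^2$, so it vanishes there to at least second order. The symbol is thus negative for $\big||k|-k_c\big|\le2c\sqrt\epsilon$.

Take $f=\sin^4(\pi x/\Gamma)\sin^4(\pi y/\Gamma)f_1$, where $f_1$ is any real periodic function with spectrum in $\big||k|-k_c\big|\le c\sqrt\epsilon$. The prefactor shifts wavevectors by at most $C/\Gamma$, so $Q_R<0$ once $\Gamma\sqrt\epsilon$ is large. It also lets us restrict $f$ to one period square, place that square inside the disk, and extend by zero. Counting lattice points in the annulus gives dimension at least $c\Gamma^2\sqrt\epsilon$.

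For large $R$, fix a smooth solenoidal $v$ supported in a unit cube, with $v_z\not\equiv0$, and set $\phi=v_z$. Rescaled to side $\ell$, this pair has $Q_R=\ell(C-c\sqrt R\,\ell^2)$. This is negative when $\ell$ is a suitable multiple of $R^{-1/4}$. The cylinder contains at least $c\Gamma^2R^{3/4}$ disjoint cubes of that size.

Finally, a negative subspace remains negative as $R$ increases. This covers the bounded intermediate range of $\epsilon$, after enlarging $C_1$. ∎

**Theorem 4.** *Let $\eta>0$, $\Gamma\ge\max(1,C_1\epsilon^{-1/2})$ and $C_0R\Gamma\le\sigma\le\infty$. The flow on $\mathcal B$ has a compact global attractor $\mathcal A$, and*

$$
c\,\Gamma^2(\epsilon^{1/2}+\epsilon^{3/4})\le\dim_H\mathcal A\le\dim_F\mathcal A\le C_\eta\Gamma^2R^{7/8+\eta}.
$$

*At $\sigma=\infty$ the stronger statement (1) holds. The upper bounds hold for all $\Gamma\ge1$, and they also bound $D_\lambda$ for every trajectory.*

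*Proof.* The bounds on $D_\lambda$ follow from Theorems 1 and 2 and Lemma 5.

For the attractor, use the phase space $D(A^{1/2})\times L^2$ for $(u,\theta)$, or $L^2$ for $\theta$ when $\sigma=\infty$. The products $u\cdot\nabla u$ and $u\theta$ lie in $L^{3/2}$. The nonlinearity is therefore a bounded bilinear map into $D(A^{-1/4})\times D((-\Delta)^{-3/4})$, which loses only the power $3/4$ of the linear operator. Semilinear parabolic theory [21] gives a smooth local semiflow that is compact for positive times. Since $\mathcal B$ is closed, bounded and forward invariant, the attractor exists.

We use the following theorem [8,22]. Suppose a semiflow is uniformly differentiable on a compact invariant set, and the long-time averages of $\operatorname{Tr}_n$ are bounded uniformly on that set by a decreasing concave function of $n$. Then the zero of that function bounds $\dim_F$.

Every a priori average above was obtained by discarding the time derivative of a quantity that is bounded on $\mathcal B$. The estimates therefore remain valid when $\limsup_t$ is replaced by $\limsup_t\sup_{\mathcal A}$. The required concave functions are (13), combined with Lemma 5, and (14).

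For the lower bound, consider the local unstable manifold of the conduction state [21]. Along its orbits, $\|(T-1)_+\|$ and $\|(-T)_+\|$ are nonincreasing and tend to zero as $t\to-\infty$, so they vanish. These are thus complete orbits in $\mathcal B$, and the manifold lies in $\mathcal A$. Theorem 3 bounds its dimension from below. ∎

We can now compare with the trends found in [5].

*Aspect ratio.* At $\sigma=\infty$ and any fixed $\epsilon>0$, the ratio $\dim\mathcal A/\Gamma^2$ stays between two positive constants as $\Gamma\to\infty$.

*Rayleigh number.* At $\sigma=\infty$ the dimension cannot grow like $\epsilon^4$, or even linearly. For finite $\sigma$, define the intermittency factor

$$
F=\langle|\nabla u|^{5/2}\rangle/\langle|\nabla u|^2\rangle^{5/4}\ge1 .
$$

At $\sigma=1$, Theorem 1 and Lemma 5(a) give $D_\lambda\le C\Gamma^2F^{3/5}R^{9/8}$. The quartic fit could therefore persist only if $F$ grew at least like $R^{115/24}$. Near onset, under the hypothesis of Theorem 2, the chaotic length $(D_\lambda/\Gamma^2)^{-1/2}$ is at least of order $\epsilon^{-1/4}$.

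*Prandtl number.* The thermal term $R^{3/4}N^{3/8}$ in (8) is at most $CR^{15/16}$ for every $\sigma$, and the inertial term carries the factor $\sigma^{-9/10}$. The customary count of all temperature modes down to the Batchelor scale is of order $\Gamma^2(RN)^{3/4}$. For $\sigma\ge1$, the dimension is at most $C(N^{-3/8}+F^{3/5}\sigma^{-9/10})$ times that count.

## IV. CONCLUSIONS

We have bounded the dimension of convection in a closed cylinder directly from the Boussinesq equations. At infinite Prandtl number the attractor is extensive, its dimension density has the exact order $\epsilon^{1/2}$ at onset, and it grows sublinearly at strong driving.

The results have several limits.

* The constants have not been evaluated, so the theorems give scaling laws and do not reproduce the numerical values in [5].
* For $\sigma<C_0R\Gamma$, which includes the simulations of [5], the upper bounds concern strong solutions and retain a moment of $\nabla u$ or a restriction on the speed. Controlling these in general runs into the three-dimensional Navier-Stokes regularity problem.
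* The lower bounds concern the conduction state and the global attractor. A particular chaotic state may have a smaller dimension.
* The exact exponent at strong driving, between $3/4$ and $7/8$, remains open.
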